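\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nl}{\mathsf{N}}
\newcommand{\Bl}{\mathsf{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{3-Connected Cores In Random Planar Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fountoulakis and Panagiotou considered random biconnected graphs whose 3-connected building blocks, the \emph{cores}, come from a prescribed class. They showed that, depending on the class, there is either one giant core or no core of more than logarithmic size, and they counted the smaller cores in both cases. We give a short proof of these theorems that uses only real values of generating functions. The counts in both regimes follow from a single Chernoff-type inequality, and the giant core is located by the law of large numbers. For planar graphs we recover a giant core with $0.765\ldots n$ vertices.
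\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of classical random graphs rests on the independence of the edges. A graph drawn uniformly from a constrained class, such as the planar graphs, offers no such independence. A standard remedy is to cut the graph along small separators and to study the pieces. How much this achieves depends on how large the pieces are.

Panagiotou and Steger~\cite{PS} settled this question for the blocks of a random connected graph. Fountoulakis and Panagiotou~\cite{FP} treated the next level of connectivity, where a biconnected graph is built from 3-connected \emph{cores}. They found two types of classes:
\begin{itemize}
\item[(i)] one core holds a constant fraction of the $n$ vertices, and all others are polynomially smaller;
\item[(ii)] every core has $O(\log n)$ vertices.
\end{itemize}
Their proof begins with a bivariate singularity analysis in each regime, from which it derives a limit law and tail bounds for the number of edges. It then follows four mutually recursive Boltzmann samplers and solves a linear system for the numbers of calls that they make.

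Two other approaches to the largest core are known. Gim\'enez, Noy and Ru\'e~\cite{GNR} obtained an Airy law for it with the complex-analytic method of~\cite{BFSS}. Addario-Berry~\cite{AB} derived block sizes in random maps from condensation in Galton--Watson trees, a subject surveyed in~\cite{Janson}; see~\cite{KSW} for a recent version for weighted graphs. Stufler~\cite{Stufler} carried this approach to 3-connected components. He conditions on the number of edges, and combines results on Gibbs partitions with local limit theorems for heavy-tailed random walks. These methods describe fluctuations, which we do not. They also rely on precise asymptotics, and the point of the present paper is that the theorems of~\cite{FP} need much less.

\subsection*{Our results}
We prove the two main theorems of~\cite{FP}, stated below as Theorems~\ref{thm:sub} and~\ref{thm:crit}. For planar graphs they give the following.

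\begin{theorem}\label{thm:planar}
Let $\Bl_n$ be uniform among the labeled biconnected planar graphs on $n$ vertices. There are explicit constants $\gamma=0.765\ldots$ and $c_\ell\asymp\ell^{-5/2}$ such that for $\eps>0$, $\xi>1$ and $\omega=\omega(n)\to\infty$ the following holds a.a.s. One core of $\Bl_n$ has $(1\pm\eps)\gamma n$ vertices, and no other has more than $n^{2/3}\omega$. For all $4\le\ell\le(n/(\omega\log n))^{2/5}$, the number of cores on $\ell$ vertices is $(1\pm\eps)c_\ell n$. For all $4\le\ell\le(n/(\omega\log n))^{2/3}$, the number with between $\ell$ and $\xi\ell$ vertices is $(1\pm\eps)n\sum_{\ell\le i\le\xi\ell}c_i$.
\end{theorem}

The proof rests on two observations. First, the relevant generating function solves an equation $\Phi(x,N(x))=0$, and any real point with $\Phi(x,z)\le0$ certifies that $N(x)\le z$. This remains true when cores carry weights. Moving $(x,z)$ along one fixed curve therefore bounds the exponential moments of the number of cores with sizes in an \emph{arbitrary} set. To exploit this we need only a polynomial \emph{lower} bound on the normalized coefficients of $N$.

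Second, every edge of a core is either kept or replaced by a larger graph. The number of replaced edges is conditionally binomial, so it obeys local estimates with no further work. Summing over this number, rather than over the size of the core, reduces the giant core to an increasing random walk with finite mean.

Several ingredients are borrowed. Dividing by a polynomially small probability is the principle behind~\cite{PS,FP}. Tail bounds from a perturbed radius of convergence are classical~\cite[Chapter~IX]{FS}, \cite{GN}. Non-series networks are used to obtain a tree recursion in~\cite{Stufler}, and the picture of one large piece carrying independent small ones comes from~\cite{Janson,Stufler}. Lemma~\ref{lem:lowsub} is the usual random walk count of trees~\cite{Janson}, Lemma~\ref{lem:local} is in the spirit of the Bernoulli part extraction of~\cite{DM}, and Lemma~\ref{lem:exists} uses the truncation of Fuk and Nagaev~\cite{FN}.

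\subsection*{Outline}
Section~\ref{sec:nets} introduces networks and states the theorems. Section~\ref{sec:prelim} proves the basic inequality, and Section~\ref{sec:count} the lower bounds on the number of networks. Section~\ref{sec:cores} applies the inequality to cores, and Section~\ref{sec:proofs} completes the proofs. Section~\ref{sec:rest} passes from networks to graphs and evaluates the constants.

\subsection*{Notational preliminaries}
We abbreviate ``with probability tending to 1'' by a.a.s.\ and ``exponential generating function'' by egf. The notation $(1\pm\eps)b$ stands for a number in $[(1-\eps)b,(1+\eps)b]$. Constants implicit in $O$, $\Omega$ and $\asymp$ depend only on the class and on fixed parameters such as $\eps$. Numbered references to~\cite{FP} are to its arXiv version.

We use the lattice local limit theorem~\cite[\S22]{BhR} in the following form. Let $Z_1,Z_2,\dots$ be i.i.d.\ in $\mathbb Z^d$ with finite second moments, and suppose that the differences of their possible values generate $\mathbb Z^d$. Then for fixed $K$ and large $h$,
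\begin{equation}\label{eq:llt}
\prob(Z_1+\dots+Z_h=v)\asymp h^{-d/2}\qquad\text{for all }v\in\mathbb Z^d\text{ with }|v-h\,\ex Z_1|\le K\sqrt h .
\end{equation}

\section{Networks}\label{sec:nets}

\subsection*{Biconnected Graphs \& Networks}
A \emph{network} is a connected graph with an ordered pair of unlabeled \emph{poles} that becomes biconnected when an extra edge is put between the poles. Its other vertices are labeled, and $|\Gamma|$ denotes their number in the network $\Gamma$. By the decomposition theorem of Trakhtenbrot and Tutte~\cite{Trakh,Tutte,Walsh}, every network other than the single edge has exactly one of the following forms, in a unique way.
\begin{itemize}
\item A \emph{series network} is a chain of two or more non-series networks, joined at labeled vertices.
\item A \emph{core network} arises from a 3-connected graph by deleting one edge, taking its ends as the poles, and substituting networks for the other edges.
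\item A \emph{parallel network} consists of two or more pieces with common poles. At most one piece is an edge, and the others are series or core networks.
\end{itemize}
The 3-connected graphs met in this recursion are the \emph{cores}. The cores of a biconnected graph are those of the network obtained by taking the ends of any edge as poles. The \emph{size} of a core is its number of vertices minus two.

Fix an isomorphism-closed class $\T$ of 3-connected graphs. Let $\N$ and $\B$ consist of the networks and the biconnected graphs with all cores in $\T$. Let $\Nl_n$ and $\Bl_n$ be uniform members of these classes with $n$ labeled vertices. We write $N(x,y)$ for the egf of $\N$, where $y$ marks edges, and
\[
T(x,z)=\sum_{k\ge2}x^kT_k(z)
\]
for the egf of the networks obtained from graphs in $\T$ by deleting an edge and taking its ends as the poles. Here $z$ marks edges, so every monomial of the polynomial $T_k$ has degree at least $k$. We assume throughout that the radius of convergence $\rho_T(z)$ of $T(\cdot,z)$ is positive for all $z>0$.

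The next statement, a variant of~\cite[Proposition~2.1]{FP}, lets us work with networks only. It is proved in Section~\ref{sec:rest}.

\begin{proposition}\label{prop:transfer}
For every property $\mathcal P$ of the multiset of core sizes, $\prob(\Bl_{n+2}\in\mathcal P)=O(\prob(\Nl_n\in\mathcal P))$.
\end{proposition}

\subsection*{Our Setting}
Put
\[
\Phi(x,y,z)=T(x,z)+\frac{xz^2}{1+xz}-\log\frac{1+z}{1+y}.
\]
We omit the argument $y$ when $y=1$, and we differentiate series term by term. Let $\rho$ be the radius of convergence of $N(x)$, and let $N_0=N(\rho)$. Both are positive and finite by Lemma~\ref{lem:basic}.

\begin{definition}\label{def:nice}
The class $\N$ is \emph{$\alpha$-regular} if $\rho_T$ is finite and twice continuously differentiable, and
\begin{equation}\label{eq:A}
T_k(z)\asymp k^{-\alpha-1}\rho_T(z)^{-k}
\end{equation}
for all large $k$, uniformly for $z$ in a real neighborhood of $N_0$.
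\end{definition}

The results are expressed through the quantities
\[
\tau=\frac{\rho}{\rho_T(N_0)},\qquad \lambda=\Phi_z(\rho,N_0),\qquad \mu=-\frac{N_0\,\rho_T'(N_0)}{\rho_T(N_0)},\qquad t_k=\rho^kT_k(N_0),
\]
and
\begin{equation}\label{eq:const}
D=\rho\,\Phi_x(\rho,N_0)+\frac{N_0|\lambda|}{\mu},\qquad c_\ell=\frac{t_{\ell-2}}{D},\qquad \gamma=\frac{N_0|\lambda|}{\mu D}.
\end{equation}
Following~\cite{FP}, we call the case $\tau<1$ \emph{subcritical} and the case $\lambda<0$ \emph{critical}.

\begin{theorem}\label{thm:sub}
Let $\N$ be $\alpha$-regular with $\tau<1$, and let $\delta,\eps>0$. Then a.a.s.\ $\Nl_n$ has
\begin{enumerate}
\item[(i)] $(1\pm\eps)c_\ell n$ cores on $\ell$ vertices, for all $4\le\ell\le(1-\delta)\log_{1/\tau}n$;
\item[(ii)] at most $n^{2\eps}$ cores with $(1-\eps)\log_{1/\tau}n$ or more vertices;
\item[(iii)] no core with more than $(5/2+\delta)\log_{1/\tau}n$ vertices.
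\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:crit}
Let $\N$ be $\alpha$-regular with $\lambda<0$, and let $\eps>0$, $\xi>1$ and $\omega=\omega(n)\to\infty$. Then $\alpha>1$, $0<\gamma<1$, and a.a.s.\ $\Nl_n$ has
\begin{enumerate}
\item[(i)] a unique largest core, with $(1\pm\eps)\gamma n$ vertices;
\item[(ii)] no other core with $(n\omega)^{1/\alpha}$ or more vertices;
\item[(iii)] $(1\pm\eps)c_\ell n$ cores on $\ell$ vertices, for all $4\le\ell\le(n/(\omega\log n))^{1/(\alpha+1)}$;
\item[(iv)] $(1\pm\eps)n\sum_{\ell\le i\le\xi\ell}c_i$ cores with between $\ell$ and $\xi\ell$ vertices, for all $2\le\ell\le(n/(\omega\log n))^{1/\alpha}$.
\end{enumerate}
\end{theorem}

Here $c_2=c_3=0$. By~\eqref{eq:A} we have $c_\ell\asymp\ell^{-\alpha-1}\tau^\ell$ for large $\ell$. If~\eqref{eq:A} holds at $N_0$ with an asymptotic constant, as it does in~\cite{FP}, then so does this estimate. Section~\ref{sec:rest} checks that $c_\ell$ and $\gamma$ are the constants of~\cite{FP}. Four further comments relate our statements to theirs.

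\smallskip\noindent
(a) The \emph{$\alpha$-nice} classes of~\cite{FP} are defined by a $\Delta$-analytic singular expansion of $T$ with singular exponent $\alpha$. The transfer theorem~\cite[Chapter~VI]{FS} turns this into~\eqref{eq:A}. We read the expansion as being uniform in $z$, with a singular coefficient that is nonzero at $N_0$; the proofs in~\cite{FP} use both properties (Lemma~4.4 and Equation~(7.3) there). Their variance condition~(B) is not needed.

\smallskip\noindent
(b) The subcritical hypothesis is printed in~\cite{FP} as $\lambda>0$, which never holds (Lemma~\ref{lem:basic}). The proof there deduces $\tau<1$ from it, and the conclusion presupposes $\tau<1$, so we take this as the hypothesis. The borderline case $\tau=1$, $\lambda=0$ is treated neither there nor here.

\smallskip\noindent
(c) Part (iv) of Theorem~\ref{thm:crit} is printed in~\cite{FP} for $\xi\ge1$, and their planar theorem counts cores of a single size up to $\ell=O(n^{2/3})$. These ranges cannot be taken literally, since $0<c_\ell n=o(1)$ once $\ell/n^{1/(\alpha+1)}\to\infty$. Single sizes are covered by part (iii).

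\smallskip\noindent
(d) An entire $T$ is also allowed in~\cite{FP}. Then $\tau=0$ and the logarithms degenerate. Our subcritical argument applies unchanged, and gives (i) for each fixed $\ell$ and a largest core of size $o(\log n)$.

\section{Preliminaries}\label{sec:prelim}

Let $u=(u_k)$ be nonnegative numbers. Give a core of size $k$ the weight $u_k$, and let $u(\Gamma)$ be the product of the weights of the cores of $\Gamma$. A superscript $u$ indicates that networks are counted with these weights. In particular $T^u=\sum u_kx^kT_k(z)$, and $\Phi^u$ is $\Phi$ with $T^u$ in place of $T$. Let $W^u$ be the egf of the non-series networks. The decomposition gives
\begin{equation}\label{eq:nets}
N^u=\frac{W^u}{1-xW^u},\qquad 1+N^u=(1+y)\exp\Big(\frac{x(W^u)^2}{1-xW^u}+T^u(x,N^u)\Big).
\end{equation}
Hence $\Phi^u(x,y,N^u)=0$. It also follows that $W^u=G^u(x,y,W^u)$, where
\[
G^u(x,y,w)=(1+y)e^{S+T^u(x,z)}-1-S,\qquad z=\frac{w}{1-xw},\qquad S=z-w=\frac{xw^2}{1-xw}.
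\]
The power series $G^u$ has nonnegative coefficients, $G^u-y$ is divisible by $x$, and
\begin{equation}\label{eq:GPhi}
G^u(x,y,w)-w=(1+z)\big(e^{\Phi^u(x,y,z)}-1\big).
\end{equation}

\begin{lemma}\label{lem:super}
If $x,y,z>0$ and $\Phi^u(x,y,z)\le0$, then $N^u(x,y)\le z$.
\end{lemma}

\begin{proof}
Put $w=z/(1+xz)$, so that $G^u(x,y,w)\le w$ by~\eqref{eq:GPhi}. Define power series $W_0=0$ and $W_{h+1}=G^u(x,y,W_h)$. They have nonnegative coefficients, and $W_h$ agrees with $W^u$ modulo $x^h$. By induction $W_h(x,y)\le w$. Thus $W^u(x,y)\le w$, and $N^u(x,y)\le w/(1-xw)=z$.
\end{proof}

Set $a_n=\rho^n[x^n]N(x)$. Keeping only the $n$th term of $N^u(\rho e^s)$ gives the form in which we use the lemma:
\begin{equation}\label{eq:master}
\Phi^u(\rho e^s,z)\le0\quad\Longrightarrow\quad \ex\, u(\Nl_n)\le \frac{z\,e^{-sn}}{a_n}.
\end{equation}

\begin{lemma}\label{lem:basic}
We have $0<\rho\le1<N_0<\infty$, $\Phi(\rho,N_0)=0$ and $\rho\le\rho_T(N_0)$. If $\N$ is $\alpha$-regular, then $\lambda\le0$, $\mu\ge1$ and $0<D<\infty$. Moreover, $\tau<1$ implies $\lambda=0$, while $\lambda<0$ implies $\tau=1$, $\alpha>1$ and $N'(\rho)=\Phi_x(\rho,N_0)/|\lambda|<\infty$.
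\end{lemma}

\begin{proof}
For every $y>0$ we have $\Phi(x,y,y+1)<0$ when $x$ is small. So $N(\cdot,y)$ has a positive radius of convergence, by Lemma~\ref{lem:super}. The series in~\eqref{eq:nets} have nonnegative coefficients. Hence $xW(x)<1$ and $\Phi(x,N(x))=0$ wherever $N(x)$ is finite. As $W\ge1$, we get $\rho\le1$. The inequality $xN^2/(1+xN)\le\log(1+N)$ keeps $N$ bounded as $x\uparrow\rho$. Thus $N_0<\infty$ and $\Phi(\rho,N_0)=0$. In particular $T(\rho,N_0)<\infty$, so $\rho\le\rho_T(N_0)$.

For $0<x<\rho$ we have $\Phi_x+\Phi_zN'=0$ at $(x,N(x))$, whence $\Phi_z<0$ there. Letting $x\uparrow\rho$ gives $\lambda\le0$, and also the formula for $N'(\rho)$ if $\lambda<0$. Since $kT_k(z)\le zT_k'(z)$, the function $z\rho_T(z)$ is nonincreasing, so $\mu\ge1$. For the same reason $\sum kt_k\le N_0T_z(\rho,N_0)$, which is finite because $\lambda\le0$. So $D$ is finite, and $\alpha>1$ if $\tau=1$.

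Finally, if $\tau<1$ then $\Phi$ is smooth near $(\rho,N_0)$. If also $\lambda<0$, then $\Phi(x,z)<0$ at some point with $x>\rho$, contradicting Lemma~\ref{lem:super}.
\end{proof}

From now until Section~\ref{sec:rest}, the class $\N$ is $\alpha$-regular, and $\tau<1$ or $\lambda<0$. The function $\theta\mapsto\log T_k(ze^\theta)$ is convex, and by~\eqref{eq:A} it increases by $O(k)$ over a short fixed interval. Hence, uniformly for $z$ near $N_0$,
\begin{equation}\label{eq:deriv}
zT_k'(z)=O(kT_k(z)).
\end{equation}

\section{Counting Networks}\label{sec:count}

\subsection*{The Subcritical Case}

\begin{lemma}\label{lem:lowsub}
If $\tau<1$, then $a_n=\Omega(n^{-3/2})$.
\end{lemma}

\begin{proof}
Let $w_0=W(\rho)$. Then $G(\rho x,w_0w)/w_0$ is the probability generating function of a random vector $Z=(Z',Z'')$. Its moments are finite because $\tau<1$. By~\eqref{eq:GPhi} and $\lambda=0$, we have $\ex Z''=G_w(\rho,w_0)=1$. The monomials $1$, $xw^2$ and $x^2w^3$ occur in $G$, so~\eqref{eq:llt} applies to independent copies $Z_i$ of $Z$. Lagrange inversion gives
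\[
a_n\ge\rho^n[x^n]W=\rho^n\sum_{h\ge1}\frac1h[x^nw^{h-1}]G(x,w)^h=w_0\sum_{h\ge1}\frac1h\,\prob\big(Z_1+\dots+Z_h=(n,h-1)\big).
\]
There are $\Omega(\sqrt n)$ values of $h$ with $|n-h\,\ex Z'|\le\sqrt n$, and each contributes $\Omega(n^{-2})$.
\end{proof}

\subsection*{The Critical Case}
Assume that $\lambda<0$. A \emph{Boltzmann sample} from a class with egf $A$ takes each object with $i$ labeled vertices with probability $\rho^i/(i!\,A(\rho))$. Call a network \emph{proper} if it is not the single edge. Let $\Gamma_1,\Gamma_2,\dots$ be independent Boltzmann samples from the proper networks, and put
\[
q=1-\frac1{N_0},\qquad \nu=q\mu,\qquad m=\ex|\Gamma_1|=\frac{\rho N'(\rho)}{N_0-1}.
\]
By Lemma~\ref{lem:basic} and~\eqref{eq:const}, $\gamma=1/(1+\nu m)\in(0,1)$.

For $k$ with $t_k>0$, let $e_k\ge k$ be a random variable with $\ex v^{e_k}=T_k(N_0v)/T_k(N_0)$. Given $e_k$, let $J_k$ be binomial with parameters $e_k$ and $q$, and write $p_k(j)=\prob(J_k=j)$. Then
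\begin{equation}\label{eq:pk}
t_k\sum_jp_k(j)v^j=\rho^k\,T_k\big(1+(N_0-1)v\big).
\end{equation}
Thus $J_k$ is the number of edges of a core of size $k$ that receive a proper network.

\begin{lemma}\label{lem:local}
For large $k$ and all $j$ we have $p_k(j)=O\big(k^{-1/2}e^{-|j-\nu k|/\sqrt k}\big)$. If $|j-\nu k|\le\sqrt k$, then $p_k(j)=\Omega(k^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\theta=\pm k^{-1/2}$. By~\eqref{eq:A} and Taylor's formula for $\log\rho_T$,
\[
\ex e^{\theta(e_k-\mu k)}=O(1)\qquad\text{and}\qquad \ex e^{\theta(J_k-\nu k)}=O(1).
\]
Given $e_k$, tilting the law of $J_k$ by $e^{\theta j}$ yields a binomial law with at least $k$ trials and success probability $q+o(1)$. Its atoms are $O(k^{-1/2})$. Averaging over $e_k$ gives
\[
p_k(j)e^{\theta j}=O(k^{-1/2})\,\ex e^{\theta J_k}=O(k^{-1/2}e^{\theta\nu k}),
\]
which is the upper bound. Next, there is a constant $K$ such that $|e_k-\mu k|\le K\sqrt k$ with probability at least $1/2$. On this event, $|j-\nu k|\le\sqrt k$ implies $|j-qe_k|\le(K+1)\sqrt k$. So~\eqref{eq:llt} for the binomial law gives the lower bound.
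\end{proof}

Given a starting value $Y_0\ge0$, define
\[
Y_j=Y_0+|\Gamma_1|+\dots+|\Gamma_j|,\qquad k_j=n-Y_j,\qquad d_j=j-\nu k_j.
\]
If a core carries $\Gamma_1,\dots,\Gamma_j$ and $Y_0$ labeled vertices lie elsewhere, then $k_j$ is the size that the core must have for the total to be $n$. The sequence $(d_j)$ is a random walk whose steps $1+\nu|\Gamma_j|$ are at least $1$ and have mean $1/\gamma$. From the definitions,
\begin{equation}\label{eq:kj}
k_j-\gamma n=-\gamma\big(md_j+Y_j-mj\big).
\end{equation}

\begin{lemma}\label{lem:lowcrit}
If $\lambda<0$, then $a_n=\Omega(n^{-\alpha-1})$.
\end{lemma}

\begin{proof}
Take $Y_0=0$ and count only core networks. Substituting $v=\ex x^{|\Gamma_1|}$ in~\eqref{eq:pk} gives
\begin{equation}\label{eq:low}
a_n\ge\rho^n[x^n]T(x,N(x))=\sum_{k,j}t_kp_k(j)\,\prob(k+Y_j=n)=\ex\sum_j t_{k_j}p_{k_j}(j),
\end{equation}
where terms for which no core of size $k_j$ exists are zero. Let $\sigma$ be the first $j$ with $d_j\ge0$. Then $\sigma\le n$, because $Y_n\ge n$. The walk visits each interval $[-i-1,-i)$ at most once, so
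\[
\prob(d_\sigma>b)\le\sum_{i\ge0}\prob(1+\nu|\Gamma_1|>b+i).
\]
This bound is independent of $n$ and tends to $0$ as $b\to\infty$. Put $h=\lfloor\gamma\sqrt{\gamma n}/4\rfloor$. By the law of large numbers for the steps after $\sigma$, a.a.s.\ $0\le d_j\le\sqrt{\gamma n}/2$ for all $\sigma\le j\le\sigma+h$. Also $\max_{j\le2n}|Y_j-mj|=o(n)$ almost surely, so~\eqref{eq:kj} gives $k_j\sim\gamma n$ for these $j$. By~\eqref{eq:A} and Lemma~\ref{lem:local}, the last sum in~\eqref{eq:low} therefore a.a.s.\ has $\Omega(\sqrt n)$ terms that are $\Omega(n^{-\alpha-3/2})$.
\end{proof}

\section{Cores In Random Networks}\label{sec:cores}

We now apply~\eqref{eq:master} three times. For small $|s|$, let $z_s=N_0$ in the subcritical case. In the critical case, let $z_s$ be the solution near $N_0$ of $\rho_T(z_s)=\rho e^s$; its derivative at $s=0$ is $-N_0/\mu$. Put $t_k(s)=(\rho e^s)^kT_k(z_s)$. For a set $I$ of sizes, write $t_I(s)=\sum_{k\in I}t_k(s)$ and $t_I=t_I(0)$, and let $X_I$ be the number of cores of $\Nl_n$ with size in $I$.

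By~\eqref{eq:deriv}, $t_k'(s)=O(kt_k(s))$. Uniformly for small $|s|$, the terms $t_k(s)$ decay exponentially if $\tau<1$, and are $O(k^{-\alpha-1})$ with $\alpha>1$ if $\lambda<0$. So $\sum_k\sup_s|t_k'(s)|<\infty$, and we may differentiate term by term. In both cases we obtain, as $s\to0$ and uniformly in $I$,
\begin{equation}\label{eq:curve}
\Phi(\rho e^s,z_s)=Ds+o(s),\qquad t_I(s)=t_I+O(|s|).
\end{equation}

\begin{lemma}\label{lem:conc}
Fix $0<\eps<1$. Uniformly over all $n$ and all sets $I$,
\[
\prob\big(|X_I-t_In/D|>\eps\, t_In/D\big)=O(1/a_n)\,e^{-\Omega(t_In)}.
\]
\end{lemma}

\begin{proof}
If $t_I=0$ then $X_I=0$, so assume that $t_I>0$. Let $u_k=1+\theta$ for $k\in I$ and $u_k=1$ otherwise. Take $s=-(\theta+\eps|\theta|/2)\,t_I/D$. Since $t_I\le T(\rho,N_0)$, Equation~\eqref{eq:curve} shows that as $\theta\to0$, uniformly in $I$,
\[
\Phi^u(\rho e^s,z_s)=\Phi(\rho e^s,z_s)+\theta\,t_I(s)=\big(-\eps/2+o(1)\big)|\theta|\,t_I .
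\]
This is negative for small $\theta\ne0$. With $b=t_In/D$, Inequality~\eqref{eq:master} then gives
\[
\ex(1+\theta)^{X_I}=O(1/a_n)\exp\big((\theta+\eps|\theta|/2)\,b\big).
\]
Apply Markov's inequality, with $\theta>0$ for the upper tail and $\theta<0$ for the lower tail. Each tail has probability $O(1/a_n)\exp\big(-(\eps|\theta|/2-O(\theta^2))b\big)$, and it remains to fix $|\theta|$ small.
\end{proof}

\begin{lemma}\label{lem:none}
If $\tau<1$, then $\prob(X_I\ge1)=O(nt_I/a_n)$ for large $n$, uniformly in $I$.
\end{lemma}

\begin{proof}
Again assume that $t_I>0$. Let $u_k=1+1/(nt_I)$ for $k\in I$ and $u_k=1$ otherwise, and take $s=-2/(Dn)$. As $t_I(s)\le t_I$, we have $\Phi^u(\rho e^s,N_0)\le-2/n+o(1/n)+1/n<0$. So $\ex\,u(\Nl_n)=O(1/a_n)$ by~\eqref{eq:master}. On the other hand, $u(\Nl_n)\ge1/(nt_I)$ whenever $X_I\ge1$.
\end{proof}

\begin{lemma}\label{lem:exists}
If $\lambda<0$, then there is an $\eta>0$ such that $\Nl_n$ a.a.s.\ has a core of size greater than $\eta n$.
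\end{lemma}

\begin{proof}
Fix $\kappa>0$ with $\rho\,\Phi_x(\rho,N_0)+\kappa N_0\lambda<0$. Let $u_k=\one(k\le\eta n)$ and
\[
s=(\alpha+2)\frac{\log n}{n},\qquad x=\rho e^s,\qquad z=N_0e^{\kappa s}.
\]
By~\eqref{eq:deriv} and the mean value theorem,
\[
0\le\frac{x^kT_k(z)-t_k}{s}=O(kt_k)\,e^{O(ks)}.
\]
For $3\le k\le\eta n$ and large $n$ we have $k/\log k\le2\eta n/\log n$, so $ks\le2(\alpha+2)\eta\log k$. If $\eta$ is small enough, the quotient above is therefore $O(k^{-(\alpha+1)/2})$ for all $k\le\eta n$, and this is summable. By dominated convergence,
\[
\Phi^u(x,z)\le s\big(\rho\,\Phi_x(\rho,N_0)+\kappa N_0\lambda+o(1)\big)<0 .
\]
Now $\ex\,u(\Nl_n)$ is the probability that no core has size greater than $\eta n$. By~\eqref{eq:master} and Lemma~\ref{lem:lowcrit}, it is $O(n^{-\alpha-2}/a_n)=O(1/n)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:sub} and~\ref{thm:crit}}\label{sec:proofs}

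\subsection{Small Cores}
In both regimes $1/a_n$ is bounded by a power of $n$. Lemma~\ref{lem:conc} and a union bound thus give the following. Consider at most $n$ sets $I$, and suppose that $t_In/\log n\to\infty$ uniformly over those with $t_I>0$. Then a.a.s.
\begin{equation}\label{eq:all}
X_I=(1\pm\eps)\,t_In/D\qquad\text{for all of these sets.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Here $t_k=\tau^{k+o(k)}$, and we may assume that $\delta,\eps<1$. In (i), each nonzero $c_\ell n$ is at least $n^{\delta/2}$ for large $n$, so~\eqref{eq:all} applies. The sizes counted in (ii) form a set $I$ with $t_In=n^{\eps+o(1)}$, so~\eqref{eq:all} applies again. The sizes excluded in (iii) form a set $I$ with $t_I=n^{-5/2-\delta+o(1)}$. By Lemmas~\ref{lem:none} and~\ref{lem:lowsub}, one of them occurs with probability $O(n^{5/2}t_I)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}, (iii) and (iv)]
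Here $t_k\asymp k^{-\alpha-1}$ for large $k$. Each nonzero $c_\ell$ is thus $\Omega(\ell^{-\alpha-1})$, and each nonzero sum $\sum_{\ell\le i\le\xi\ell}c_i$ is $\Omega(\ell^{-\alpha})$. In the stated ranges both are $\Omega(\omega\log n/n)$, and~\eqref{eq:all} applies.
\end{proof}

\subsection{The Largest Core}
Assume that $\lambda<0$, and consider a network with a marked core. This core is the top of a unique core network in the decomposition. Cutting that core network out leaves a \emph{context}, which is a network with a hole into which any core network may be inserted. Let $R(x)$ be the egf of contexts. Networks with a marked core of size $k$ then have the egf
\begin{equation}\label{eq:marked}
R(x)\,x^kT_k(N(x)).
\end{equation}
This is also $\partial N^u/\partial u_k$ at $u\equiv1$. Differentiating $\Phi^u(x,N^u)=0$, first in $u_k$ and then in $x$, gives $R=-1/\Phi_z(x,N)$ and $N'=R\cdot(T_x(x,N)+W^2)$. Hence $R(\rho)\le N'(\rho)<\infty$. So there is a Boltzmann sample $\Gamma_0$ from the contexts, which we take independent of $\Gamma_1,\Gamma_2,\dots$. Define $Y_j$, $k_j$ and $d_j$ as in Section~\ref{sec:count}, now with $Y_0=|\Gamma_0|$.

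\begin{proof}[Proof of Theorem~\ref{thm:crit}, (i) and (ii)]
Let $L=(n\omega)^{1/\alpha}-2$. Decreasing $\omega$ if necessary, we may assume that $L=o(n)$. Fix $\delta>0$, and take $\eta$ from Lemma~\ref{lem:exists}. Call a core of size $k>\eta n$ \emph{bad} if $|k-\gamma n|>(m+1)\delta n$, or if some other core has size at least $L$. By Lemma~\ref{lem:exists}, it suffices to show that the expected number of bad cores in $\Nl_n$ tends to $0$.

Let $\mathcal E$ be the event that $\max_{0\le j\le n}|Y_j-mj|>\delta n$, or that one of $\Gamma_0,\dots,\Gamma_n$ has a core of size at least $L$. By~\eqref{eq:marked}, the expected number of such cores in $\Gamma_1$ is $R(\rho)\sum_{k\ge L}t_k/(N_0-1)=O(L^{-\alpha})$. The context $\Gamma_0$ is finite and does not depend on $n$. Together with the law of large numbers, this gives
\[
\prob(\mathcal E)=O(nL^{-\alpha})+o(1)=o(1).
\]

A network with a marked core of size $k$ consists of a context, the core, and some number $j$ of proper networks on edges of the core. Weight each such object with $i$ labeled vertices by $\rho^i/i!$. By~\eqref{eq:pk} and~\eqref{eq:marked}, the total weight for given $k$ and $j$ is $R(\rho)t_kp_k(j)$. After normalization, the context and the proper networks are distributed as $\Gamma_0,\dots,\Gamma_j$, up to relabeling. The object has $n$ labeled vertices exactly when $k=k_j$, and then $j\le n$. By~\eqref{eq:kj}, the marked core can be bad only if $\mathcal E$ occurs or $|d_j|>\delta n$. The expected number of bad cores is therefore at most
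\[
\frac{R(\rho)}{a_n}\;\ex\sum_{j:\,k_j>\eta n}t_{k_j}\,p_{k_j}(j)\,\big(\one(\mathcal E)+\one(|d_j|>\delta n)\big).
\]
In this sum $\eta n<k_j\le n$. So $t_{k_j}=O(a_n)$ by Lemma~\ref{lem:lowcrit}, and $p_{k_j}(j)=O(n^{-1/2}e^{-|d_j|/\sqrt n})$ by Lemma~\ref{lem:local}. The points $d_j$ are at distance at least $1$ from each other. Hence, for every outcome,
\[
\sum_jn^{-1/2}e^{-|d_j|/\sqrt n}=O(1),
\]
and the terms with $|d_j|>\delta n$ contribute $O(e^{-\delta\sqrt n})$. The expected number of bad cores is thus $O(\prob(\mathcal E)+e^{-\delta\sqrt n})=o(1)$.
\end{proof}

\section{Remaining Proofs}\label{sec:rest}

\subsection{From Networks to Graphs}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Write $e(\cdot)$ for the number of edges. For $n\ge1$, exactly half of the networks with $n$ labeled vertices have adjacent poles. A uniform one among these has the shape of $\Bl_{n+2}$ biased by its number of edges. Biasing can only increase the mean number of edges, so $\ex\,e(\Bl_{n+2})\le2\,\ex\,e(\Nl_n)$. Since $e(\Bl_{n+2})\ge n$,
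\[
2\,\prob(\Nl_n\in\mathcal P)\ge\frac{n\,\prob(\Bl_{n+2}\in\mathcal P)}{\ex\,e(\Bl_{n+2})}\ge\frac{n\,\prob(\Bl_{n+2}\in\mathcal P)}{2\,\ex\,e(\Nl_n)}.
\]
Paths show that $[x^n]N(x,1)\ge1$, and $N(\cdot,2)$ has a positive radius of convergence by the proof of Lemma~\ref{lem:basic}. Thus $\ex\,2^{e(\Nl_n)}\le[x^n]N(x,2)=e^{O(n)}$, and Jensen's inequality gives $\ex\,e(\Nl_n)=O(n)$.
\end{proof}

\subsection{The Constants}
This subsection serves only for comparison with~\cite{FP}. There $c_\ell=-2t_{\ell-2}\,\rho_N'(1)/\rho_N(1)$, where the radius of convergence $\rho_N(y)$ of $N(\cdot,y)$ is assumed to be differentiable. Let $y_s$ solve $\Phi(\rho e^s,y_s,z_s)=0$. By~\eqref{eq:curve}, $y_s=1-2Ds+o(s)$. By Lemma~\ref{lem:super}, $\rho_N(y_s)\ge\rho e^s$ for $s$ of either sign, with equality at $s=0$. Hence $-2\rho_N'(1)/\rho_N(1)=1/D$, and the two definitions of $c_\ell$ agree. The constant for the giant core in~\cite{FP} is then $v_\T-\rho\,T_x(\rho,N_0)/D$. Solving the linear system in their Lemma~6.2 gives $v_\T=1-\rho W(\rho)^2/D$, so this constant is $1-\rho\,\Phi_x(\rho,N_0)/D=\gamma$.

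\subsection{Planar Graphs}
We use the known enumeration of 3-connected planar graphs~\cite{MS,BR,BGW}; see also~\cite[Section~2]{GN}. With $U=xz(1+V)^2$, $V=z(1+U)^2$ and $\Sigma=1+U+V$,
\[
T(x,z)=\frac z2\Big(\frac1{1+xz}+\frac1{1+z}-1-Q\Big),\qquad Q=\frac{(1+U)^2(1+V)^2}{\Sigma^3}.
\]
The estimate~\eqref{eq:A} holds with $\alpha=3/2$, locally uniformly in $z>0$. The curve $x=\rho_T(z)$ is given, for $0<r<1$, by
\[
x=\frac{(1+3r)(1-r)^3}{16r^3},\qquad z=\frac{3r^2}{(1-r)(1+3r)},\qquad U=\frac1{3r},\qquad V=\frac{1+3r}{3(1-r)}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The equations for $U$ and $V$ give $d\log Q=-(U\,d\log(xz)+V\,d\log z)/\Sigma$. Therefore
\[
x\Phi_x=\frac z2\Big(\frac{QU}{\Sigma}+\frac{xz}{(1+xz)^2}\Big),\qquad \Phi_z=\frac12\Big(\frac{z^2}{(1+z)^2}-\frac1{(1+xz)^2}-\frac Q\Sigma\Big).
\]
On the curve, $\Phi$ is an elementary function of $r$, with a zero at $r\approx0.62637$. At the corresponding point $(x_*,z_*)\approx(0.03819,\,1.0942)$ we find $\Phi_z\approx-0.3771$ and $x\Phi_x\approx0.05184$.

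Lemma~\ref{lem:super} gives $N(x_*)\le z_*$. The function $\Phi(x_*,\cdot)$ is convex and has negative slope at $z_*$, so it has no smaller zero. Hence $N(x_*)=z_*$, and $x_*\le\rho\le\rho_T(N_0)\le\rho_T(z_*)=x_*$. So $(\rho,N_0)=(x_*,z_*)$ and $\lambda<0$. The parametrization gives $\mu=3(1+r)/2\approx2.4396$, and~\eqref{eq:const} yields $D\approx0.22096$ and $\gamma\approx0.7654$. The theorem now follows from Theorem~\ref{thm:crit} and Proposition~\ref{prop:transfer}.
\end{proof}

\end{document}
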